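\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\eqdef}{\mathrel{\mathop:}=}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Er}{\mathrm{E}_{\mathrm{r}}}
\newcommand{\Eo}{\mathrm{E}_{\mathrm{o}}}
\newcommand{\EP}{\mathrm{E}_{\mathrm{P}}}
\newcommand{\Pe}{\mathrm{P}_{\mathrm{e}}}
\newcommand{\Rcr}{R_{\mathrm{cr}}}
\newcommand{\Bin}{\mathrm{Bin}}

\begin{document}

\title{Attaining the refined random coding bound\\ in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Codes whose encoders and decoders run in worst-case polynomial time are shown to attain the exact reliability function of two classical channels. For the Poisson channel without dark current, this holds at every rate below capacity. For the Z-channel, it holds at every rate at which the slope $-\rho$ of the reliability function satisfies $\rho<\log 2/\log 3$, and at every rate between the critical rate and capacity for infinitely many crossover probabilities. Above the critical rate, the error probability moreover has the pre-factor $O(N^{-(1+\rho)/2})$ of the refined random coding bound, where $N$ is the blocklength or the duration. The degree of the running time does not depend on the channel or the rate.
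\end{abstract}

\section{Introduction}
\label{sec:intro}

Between the critical rate and capacity, the minimum error probability of a discrete memoryless channel (DMC) decays with the random coding exponent $\Er(R)$ \cite{sgb67,gallager68}. Altu\u{g} and Wagner \cite{aw14} sharpened the achievability half of this statement. For a nonsingular channel, they showed that random codes of blocklength $N$ have error probability at most
\begin{equation}
\frac{K}{N^{(1+\rho)/2}}\,e^{-N\Er(R)},
\label{eq:intro}
\end{equation}
where $-\rho$ is the slope of the exponent. Their motivation was to supply an accurate benchmark for practical codes. The codes behind \eqref{eq:intro}, however, need exponential storage and decoding time.

Whether even the exponent in \eqref{eq:intro} can be reached with polynomial complexity is a question that goes back to Forney \cite{forney66}. Concatenated codes, their multilevel versions \cite{bz82}, and their expander counterparts \cite{bz05} have positive exponents at all rates below capacity, but the exponents proved for them are strictly smaller than $\Er(R)$ above the critical rate. There is a parallel gap in binary list decoding, where capacity has recently been reached in subexponential time \cite{ldpc26}. To our knowledge, the only channels on which a polynomial-time decoder was known to attain the reliability function above the critical rate are of erasure type. There, a random linear code is optimal in exponent \cite{elias55} and is decoded by Gaussian elimination.

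We close the gap for two channels on which linear codes do not even achieve capacity.
\begin{enumerate}
\item For the photon-counting (Poisson) channel without dark current, the reliability function found by Wyner \cite{wyner88} is attained at \emph{all} rates below capacity, in time polynomial in the duration. Wyner's own codes use exponentially many time slots.
\item For the Z-channel, \eqref{eq:intro} is attained in polynomial time, pre-factor included, whenever $\rho<\log2/\log3\approx0.63$. If the crossover probability is $(q-1)^{-2}$ for a prime power $q\geq3$, it is attained at all rates between the critical rate and capacity.
\end{enumerate}
The running times hold for every received word, not merely on average, and the decoder returns a single message.

These results do not settle Forney's question for a general DMC. The construction relies on the noise being one-sided, and says nothing about the binary symmetric channel. For most Z-channels it also leaves out some rates near the critical rate.

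The decoder runs a tree search and then solves systems of linear equations. Searching a random tree is the idea of sequential decoding \cite{wozencraft57}, which in its usual form is efficient only below the cutoff rate \cite{jb67}. Here a level of the tree is not a channel use. Each level places one zero anywhere in the block, so that every level is tested against the whole received word. That splitting a channel can circumvent the cutoff rate was observed by Massey \cite{massey81}, for the photon channel, and developed by Ar\i kan \cite{arikan06}. The linear stage uses Elias's erasure decoding. Its encoder forces the equations in an information set to hold, as in \cite{prange62,kt74}, and random functions are replaced by polynomials as in \cite{wc81}. For earlier work on codes for these two channels, see \cite{mceliece81} and \cite{pz21}.

\section{Notation, Definitions and Statement of the Results}

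\subsection{Notation}
Logarithms are natural unless a base is shown. We write $[N]\eqdef\{1,\ldots,N\}$ and identify a binary word of length $N$ with the set of positions of its ones, so that $|x|$ is the weight of $x$. The field with $q$ elements is $\F_q$, and $\Bin(n,\pi)$ is the binomial distribution. The letter $K$ stands for positive constants that depend only on the channel and the rate, and may change from line to line.

\subsection{Definitions}
An $(N,M)$ code has blocklength $N$ and $M$ messages. Its average error probability is denoted by $\Pe$.

\begin{definition}
An $(N,M)$ code is \emph{efficient} if it has a description of at most $N^c$ bits from which two fixed deterministic algorithms evaluate its encoder and its decoder, on every input, in at most $N^c$ steps. Here $c$ is an absolute constant, fixed by the proof of Theorem~\ref{thm:main}.
\end{definition}

The \emph{Z-channel} with crossover probability $p\in(0,1)$ removes each element of its input $x\subset[N]$ independently with probability $p$. Thus $W(y|x)=(1-p)^{|y|}p^{|x|-|y|}$ if $y\subset x$, and $W(y|x)=0$ otherwise. When ones are sent with probability $\omega$, Gallager's function and the random coding exponent are
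\begin{align}
\Eo(\rho,\omega)&\eqdef-\log\left[\left(1-\omega+\omega p^{1/(1+\rho)}\right)^{1+\rho}+(1-p)\,\omega^{1+\rho}\right],\label{eq:Eo}\\
\Er(R)&\eqdef\max_{0\leq\rho,\omega\leq1}\left\{\Eo(\rho,\omega)-\rho R\right\}.\label{eq:Er}
\end{align}
Let $\Rcr$ be the critical rate and $C$ the capacity. For $R\in(\Rcr,C)$, the reliability function equals $\Er(R)$ \cite[Sec.~5.8]{gallager68}, and every maximizer in \eqref{eq:Er} has $\rho\in(0,1)$ \cite[Sec.~IV]{aw14}. For $\rho\in(0,1]$, put
\begin{equation}
\lambda(\rho)\eqdef\left(\frac{p^{-1}-1}{p^{-1/(1+\rho)}-1}\right)^{1/\rho}.
\label{eq:lambda}
\end{equation}

The input of the \emph{Poisson channel} of duration $T$ is a waveform $[0,T]\to[0,1]$, and its output is a Poisson process having that waveform as its intensity. There is no dark current and no average power constraint. Wyner \cite{wyner88} proved that the capacity is $1/e$ nats per unit time, and that for $0<R<1/e$ the reliability function is
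\begin{equation}
\EP(R)\eqdef\max_{0\leq\rho,\gamma\leq1}\left\{\gamma-\gamma^{1+\rho}-\rho R\right\}.
\label{eq:EP}
\end{equation}
Divide $[0,T]$ into $N=\lceil T^2\rceil$ equal slots, use intensity $0$ or $1$ in each, and record which slots contain a photon. The result is a Z-channel with $p=e^{-T/N}$. By an efficient code for the Poisson channel we mean an efficient code for this Z-channel.

\subsection{Results}

\begin{theorem}
\label{thm:main}
Let $N\geq3$, $2\leq M\leq2^N$ and $p\in(0,1)$. Let $q$ be a prime power and $\nu$ a distribution on $[N]$. Suppose that for each $w$ in the support of $\nu$ there is an integer $k_w$ with
\begin{equation}
1\leq k_w<w,\qquad k_w+q(w-k_w)\leq N,\qquad
\frac{\binom{N}{k_w}}{\binom{w}{k_w}}\geq32N\left\lceil\frac{M}{N^{16}}\right\rceil.
\label{eq:cond}
\end{equation}
Let $X$ and $X'$ be independent words, each obtained by drawing a weight from $\nu$ and then a uniform word of that weight. Let $Y$ be the output of the Z-channel with input $X$, and let $\psi(x,y)\eqdef\Pr\{X'\supset y,\ |X'|\leq|x|\}$. Then there is an efficient $(N,M)$ code with
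\begin{equation}
\Pe\leq U_1+U_2+3e^{-N^2},
\label{eq:main}
\end{equation}
where
\[
U_1\eqdef\E\min\left\{1,\,256N^7q^{\,k_{|X|}-|Y|}\right\},\qquad
U_2\eqdef\E\min\left\{1,\,(M-1)\psi(X,Y)\right\}.
\]
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:main}.
\end{IEEEproof}

The term $U_2$ is the random coding union bound \cite[Thm.~16]{ppv10} for independent codewords under maximum likelihood decoding. The term $U_1$ is the cost of efficiency. In the next two theorems, the parameters are chosen so that $U_1$ obeys the same refined bound as $U_2$.

\begin{theorem}
\label{thm:Z}
Consider a Z-channel and a rate $R\in(\Rcr,C)$, and let $\rho$ be a maximizer in \eqref{eq:Er}. Suppose that some prime power $q$ satisfies
\begin{equation}
\lambda(\rho)^\rho<q<\lambda(\rho).
\label{eq:window}
\end{equation}
Then for all sufficiently large $N$ there is an efficient $(N,\lceil e^{NR}\rceil)$ code with
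\begin{equation}
\Pe\leq\frac{K}{N^{(1+\rho)/2}}\,e^{-N\Er(R)}.
\label{eq:Z}
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:Z}.
\end{IEEEproof}

\begin{corollary}
\label{cor:Z}
Condition \eqref{eq:window}, and hence \eqref{eq:Z}, holds in each of the following cases.
\begin{itemize}
\item[(i)] $p$ is arbitrary and $\rho<\log2/\log3$.
\item[(ii)] $1+p^{-1/2}$ is a prime power, as for $p=\frac14,\frac19,\frac1{16},\frac1{36}$, and $R\in(\Rcr,C)$ is arbitrary.
\end{itemize}
\end{corollary}
\begin{IEEEproof}
See Section~\ref{ssec:cor}.
\end{IEEEproof}

\begin{theorem}
\label{thm:P}
Consider the Poisson channel and any rate $R\in(0,1/e)$, and let $\rho$ be a maximizer in \eqref{eq:EP}. For all sufficiently large $T$ there is an efficient code with $\lceil e^{TR}\rceil$ messages such that
\begin{itemize}
\item[(i)] $\Pe\leq K\,T^{-(1+\rho)/2}e^{-T\EP(R)}$ if $\rho<1$;
\item[(ii)] $\Pe\leq K\,e^{-T\EP(R)}$ if $\rho=1$.
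\end{itemize}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:P}.
\end{IEEEproof}

\begin{remark}
\begin{itemize}
\item[(i)] By the converses in \cite{sgb67,wyner88}, no code of any complexity has a larger exponent than those of Theorems~\ref{thm:Z} and~\ref{thm:P}.
\item[(ii)] For $p=1/2$ one has $\Rcr\approx0.114$ and $C\approx0.223$ nats. Numerically, \eqref{eq:window} holds for $R\geq0.135$.
\item[(iii)] The substance of Theorem~\ref{thm:P} is item (i). When $\rho=1$ the optimal duty cycle is $1/2$, and a random binary affine code would also serve.
\item[(iv)] The description of the code is drawn at random, and \eqref{eq:main} bounds the mean of $\Pe$ over this draw. We do not give a deterministic construction, and we have not tried to make $c$ small.
\end{itemize}
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

\subsection{Overview}
If any $k$ ones of a codeword of weight $w$ are to identify it, there can be at most $\binom Nk/\binom wk$ codewords. We build a \emph{component code} whose size is within a factor $32N$ of this packing bound. From $m$ of the ones of a codeword, its decoder fails with probability at most about $q^{k-m}$, up to a polynomial factor.

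A component codeword is formed in two stages. A tree code first switches off all but $n=k+q(w-k)$ positions. A tree code alone would have a poor error exponent, because paths that separate near the leaves give nearly equal codewords. The second stage therefore attaches an affine equation in $k$ unknowns over $\F_q$ to each remaining position, and switches on the positions whose equations are satisfied by a hidden vector. The decoder recovers this vector in a single step. The two stages together reach the packing bound because
\begin{equation}
\frac{\binom Nk}{\binom nk}\cdot\frac{\binom nk}{\binom wk}=\frac{\binom Nk}{\binom wk}.
\label{eq:telescope}
\end{equation}

The final code is a union of $N^{16}$ independent components. Each is small enough to absorb the polynomial losses, and codewords in different components are independent, as in a fully random code.

Until Section~\ref{ssec:derand}, the encoder and decoder share an unlimited table of independent random variables and read only the entries that they need.

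\subsection{Tree codes}
Let $V$ be a set with $|V|=v\leq N$, and let $0\leq d\leq b\leq v$ be integers. Put
\[
\Pi_j\eqdef\prod_{i=0}^{j-1}\frac{v-i}{b-i}=\frac{\binom vj}{\binom bj},\qquad 0\leq j\leq d.
\]
Given an integer $\ell\geq0$ with $2^\ell\leq\Pi_d$, let $\ell_j\eqdef\min\{\ell,\lfloor\log_2\Pi_j\rfloor\}$. For each $i$, either $\ell_i=\ell$ or $2^{\ell_i}>\Pi_i/2$. Hence
\begin{equation}
2^{\ell_j-\ell_i}\leq2\,\Pi_j/\Pi_i,\qquad i\leq j.
\label{eq:branch}
\end{equation}

A \emph{$(V,d,b,\ell)$-tree} is defined as follows. Its nodes at depth $j\in\{0,\ldots,d\}$ are the binary strings of length $\ell_j$, and the parent of such a node is its prefix of length $\ell_{j-1}$ at depth $j-1$. There are $2^\ell$ leaves. By \eqref{eq:branch}, each node has at most $2N$ children. Going down from the root, each non-root node receives an independent label, uniform among the elements of $V$ not used by its ancestors. For a leaf $\mu$, let $S(\mu)$ be the set of the $d$ labels on the path to $\mu$.

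Given $B\subset V$, a node is \emph{alive} if all labels on its path lie in $B$. To \emph{search the tree in $B$} is to explore the alive nodes, starting from the root. If there are more than $24N^4$ of them, the search \emph{aborts} and returns nothing. Otherwise it returns the alive leaves. In both cases it takes polynomial time.

\begin{lemma}
\label{lem:tree}
Fix a leaf $\mu$ and condition on the labels along its path. Let $B$ be a fixed set with $S(\mu)\subset B\subset V$ and $|B|\leq b$.
\begin{itemize}
\item[(i)] The expected number of alive leaves other than $\mu$ is at most $2N\,2^\ell/\Pi_d$.
\item[(ii)] The search in $B$ aborts with probability at most $e^{2-2N^2}$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:tree}.
\end{IEEEproof}

\subsection{The component code}

\begin{lemma}
\label{lem:comp}
Let $N\geq3$, $1\leq k<w$ and $n\eqdef k+q(w-k)\leq N$. There are a random encoder $f$ and a random list decoder $\mathcal L$, both running in time polynomial in $N$ on every input, with the following properties.
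\begin{itemize}
\item[(i)] The number of messages is at least $\binom Nk/\bigl(32N\binom wk\bigr)$.
\item[(ii)] Each codeword $f(\mu)$ is uniform on the words of weight $w$.
\item[(iii)] Every $\mu\in\mathcal L(y)$ satisfies $f(\mu)\supset y$.
\item[(iv)] For every message $\mu$ and every $m\leq w$, if $Y$ is a uniform $m$-element subset of $f(\mu)$, then
\[
\Pr\{\mathcal L(Y)\neq\{\mu\}\}\leq256N^7q^{k-m}+2e^{-N^2}.
\]
\end{itemize}
\end{lemma}

\begin{IEEEproof}
\emph{The random objects.} The \emph{first tree} is an $([N],N-n,N-k,\ell)$-tree. Its value of $\Pi_d$ is
\[
\Pi\eqdef\frac{\binom{N}{N-n}}{\binom{N-k}{N-n}}=\frac{\binom Nk}{\binom nk},
\]
and we take $\ell=\lfloor\log_2\Pi\rfloor$. For a leaf $\alpha$, let $A(\alpha)\eqdef[N]\setminus S(\alpha)$, a set of size $n$.

Let $t_0\eqdef8N^3$. To each pair $(\alpha,t)$ with $t\in[t_0]$ we attach the following two objects, using fresh randomness.
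\begin{itemize}
\item Affine forms $L_i(u)=\langle g_i,u\rangle+c_i$ on $\F_q^k$, for $i\in[N]$. All $g_i\in\F_q^k$ and $c_i\in\F_q$ are independent and uniform.
\item A \emph{second tree}, which is an $(A(\alpha),k,w,\ell')$-tree. Its value of $\Pi_d$ is $\Pi'\eqdef\binom nk/\binom wk$, and we take $\ell'=\max\{0,\lfloor\log_2(\Pi'/(8N))\rfloor\}$.
\end{itemize}
A message is a pair $\mu=(\alpha,\beta)\in\{0,1\}^\ell\times\{0,1\}^{\ell'}$. Since $2^\ell\geq\Pi/2$ and $2^{\ell'}\geq\Pi'/(16N)$, item (i) follows from \eqref{eq:telescope}.

\emph{The encoder.} The encoder makes attempts $t=1,\ldots,t_0$. Attempt $t$ uses the objects attached to $(\alpha,t)$. Let $S\subset A(\alpha)$ be the set of $k$ labels on the path to $\beta$ in the second tree. If $(g_i)_{i\in S}$ is a basis of $\F_q^k$, let $u$ be the unique solution of $L_i(u)=0$, $i\in S$, and put
\begin{equation}
x_t\eqdef\{i\in A(\alpha):L_i(u)=0\}.
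\label{eq:flat}
\end{equation}
The attempt is \emph{regular} if $(g_i)_{i\in S}$ is a basis and $|x_t|=w$. It is \emph{successful} if, in addition, searching the second tree in $x_t$ returns exactly $\{\beta\}$.

We set $f(\mu)=x_\tau$, where $\tau$ is the first successful attempt. If there is none, $f(\mu)$ is an independent uniform word of weight $w$ read from the table. The law of this construction is invariant under permutations of $[N]$, which gives item (ii).

We now bound the probability of success, given the first tree and $S$. The vectors $(g_i)_{i\in S}$ form a basis with probability $\prod_{j=1}^k(1-q^{-j})>1/4$. On this event, $u$ is a function of $(g_i,c_i)_{i\in S}$. Because the remaining $c_i$ are uniform,
\begin{equation}
\text{the values $L_i(u)$, $i\notin S$, are i.i.d.\ uniform and independent of $(g_i)_{i\in[N]}$.}
\label{eq:indep}
\end{equation}
Thus $|x_t|-k\sim\Bin(n-k,1/q)$. The mean of this distribution is the integer $w-k$, which is therefore a mode. It follows that $|x_t|=w$ with probability at least $1/(n-k+1)\geq1/N$.

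The set $x_t$ contains $S$ and does not depend on the labels off the path to $\beta$. By Lemma~\ref{lem:tree}, given a regular attempt, the second tree has another alive leaf with probability at most $1/4$. (If $\ell'=0$, it has no other leaf.) The search aborts with probability at most $1/4$ as well. So each attempt succeeds with probability at least $1/(8N)$. The attempts are independent given the first tree, whence
\begin{equation}
\Pr\{\text{no attempt succeeds}\}\leq\left(1-\frac1{8N}\right)^{8N^3}\leq e^{-N^2}.
\label{eq:nosuccess}
\end{equation}

\emph{The decoder.} Given $y$, search the first tree in $[N]\setminus y$. For each returned leaf $\alpha'$ and each $t'\in[t_0]$, carry out the following steps with the objects attached to $(\alpha',t')$.
\begin{enumerate}
\item Solve $L_i(u)=0$, $i\in y$. Continue only if there is exactly one solution $u$.
\item Form $x=\{i\in A(\alpha'):L_i(u)=0\}$ and search the second tree in $x$.
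\item For each returned leaf $\beta'$, run the encoder on $(\alpha',\beta')$, and put this message in $\mathcal L(y)$ if its codeword contains $y$.
\end{enumerate}
Item (iii) holds by step 3. All searches are capped and $q\leq N$, so both algorithms run in polynomial time, with an absolute degree.

\emph{The error probability.} Item (iv) is trivial for $m<k$, so let $m\geq k$. For each regular attempt $t$, let $Y_t$ be a uniform $m$-element subset of $x_t$. When some attempt succeeds, we may take $Y=Y_\tau$. Call $t$ \emph{bad} if attempt $t$ is regular and at least one of the following occurs.
\begin{itemize}
\item[(a)] The search of the first tree in $[N]\setminus Y_t$ aborts.
\item[(b)] The vectors $(g_i)_{i\in Y_t}$ attached to $(\alpha,t)$ do not span $\F_q^k$.
\item[(c)] For some $(\alpha',t')\neq(\alpha,t)$, the leaf $\alpha'$ is alive for $[N]\setminus Y_t$ and the forms $(L_i)_{i\in Y_t}$ attached to $(\alpha',t')$ have a common zero.
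\end{itemize}
Suppose that $\tau$ exists and is not bad. Then the first search returns $\alpha$, the pair $(\alpha,\tau)$ is the only one that passes step 1, and step 2 produces $x_\tau$ and $\{\beta\}$. Hence $\mathcal L(Y)=\{\mu\}$.

Fix $t$. Condition on the labels along the path to $\alpha$, on the objects attached to $(\alpha,t)$, and on $Y_t$. This reveals nothing about the other labels of the first tree, or about the forms attached to other pairs. The set $[N]\setminus Y_t$ contains $S(\alpha)$ and has at most $N-k$ elements. By Lemma~\ref{lem:tree}, event (a) has probability at most $e^{2-2N^2}$, and the expected number of alive leaves is at most $2N+1$. A family of $m$ independent uniform affine forms has a common zero with probability at most $q^kq^{-m}$. So event (c) has probability at most $(2N+1)t_0q^{k-m}$.

For event (b), condition only on $A(\alpha)$ and $S$, and let $\mathcal B$ be the event that $(g_i)_{i\in S}$ is a basis. By \eqref{eq:indep}, given $\mathcal B$, regularity and the set $Y_t$ are independent of all the vectors $g_i$. Therefore
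\[
\Pr\{\text{regular, (b)}\}=\sum_{|y|=m}\Pr\{\text{regular},\,Y_t=y\mid\mathcal B\}\,
\Pr\{\mathcal B,\ (g_i)_{i\in y}\text{ do not span}\}\leq q^{k-m}.
\]
The last step is a union bound over the nonzero vectors that could be orthogonal to all $g_i$, $i\in y$.

Summing over $t$ and adding \eqref{eq:nosuccess}, we obtain
\[
\Pr\{\mathcal L(Y)\neq\{\mu\}\}\leq e^{-N^2}+t_0e^{2-2N^2}+t_0\bigl(1+(2N+1)t_0\bigr)q^{k-m}.
\]
For $N\geq3$, the second term is at most $e^{-N^2}$ and the third is at most $256N^7q^{k-m}$.
\end{IEEEproof}

\subsection{A union of independent components}
Split the $M$ messages into $N^{16}$ groups of size at most $\lceil M/N^{16}\rceil$. For each group, independently, draw a weight $w$ from $\nu$ and a component code with parameters $(w,k_w)$. By \eqref{eq:cond} and item (i) of Lemma~\ref{lem:comp}, the component has enough messages to encode its group. The decoder forms the union of the $N^{16}$ lists, discards unused messages, and outputs a remaining message whose codeword has the smallest weight. If none remains, it outputs an arbitrary message.

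Let $\mu$ be sent. By item (ii) of Lemma~\ref{lem:comp}, its codeword and the channel output are distributed as $(X,Y)$. By item (iii), an error requires one of two events.

The first is that the list of the component of $\mu$ differs from $\{\mu\}$. Given the weight $w$ of that component, $|Y|$ is independent of the component code. Given also $|Y|=m$, the output is a uniform $m$-element subset of $f(\mu)$. By item (iv), the first event has probability at most $U_1+2e^{-N^2}$.

The second is that some message of another group has a codeword that contains $Y$ and has weight at most $|X|$. Each such codeword is independent of $(X,Y)$ and distributed as $X'$. A union bound conditioned on $(X,Y)$ shows that the second event has probability at most $U_2$.

\subsection{Compressing the table}
\label{ssec:derand}
Store the $N^{16}$ weights and the corresponding $k_w$ explicitly. Every other random choice above can be made from independent integers, each uniform on a range of size at most $N$ and each addressed by a string of $O(N)$ bits. One encoding followed by one decoding reads at most $J$ addresses, where $J$ is a fixed polynomial in $N$.

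Choose $D=O(N^2)$ so that the addresses embed in $\F_{2^D}$ and $JN2^{-D}\leq e^{-N^2}$. Let $h$ be a uniform polynomial of degree less than $J$ over $\F_{2^D}$. Replace the entry at address $z$ by $h(z)$, read as an integer and reduced modulo the size of the range.

Given the values of $h$ at fewer than $J$ points, its value at any new point is uniform. This remains true when the points are chosen adaptively. Each reduction changes the law of an entry by at most $N2^{-D}$ in total variation. Hence the error probability of each message, averaged over the code, changes by at most $e^{-N^2}$.

Some choice of the weights and of $h$ therefore satisfies \eqref{eq:main}. Together with $M$ and representations of the two fields, these data describe the code in polynomially many bits, and each entry is computed from them in polynomial time. This proves Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:Z}}
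\label{sec:Z}

The following estimate is used here and in Section~\ref{sec:P}.

\begin{lemma}
\label{lem:tilt}
Let $B\sim\Bin(w,\pi)$ with $0<\pi<1$, let $1<\sigma<r$, and let $z$ be real. Put $\tilde\pi\eqdef\pi/(\pi+\sigma(1-\pi))$. Then, for an absolute constant $c_0$,
\[
\E\min\{1,r^{z-B}\}\leq c_0\left(\frac{\sigma}{\sigma-1}+\frac{r}{r-\sigma}\right)
\frac{\sigma^z\,\E[\sigma^{-B}]}{\sqrt{w\tilde\pi(1-\tilde\pi)}}.
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:tilt}.
\end{IEEEproof}

\subsection{Choice of the parameters}
Let $(\rho,\omega)$ be a maximizer in \eqref{eq:Er}, and write
\[
\lambda=\lambda(\rho),\qquad a\eqdef p^{1/(1+\rho)},\qquad \kappa\eqdef\omega(1-a),\qquad M=\lceil e^{NR}\rceil.
\]
The bracket in \eqref{eq:Eo} is strictly convex in $\omega$ and equals $1$ at both endpoints, so $0<\omega<1$. Stationarity in $\omega$ reads $(1-a)(1-\kappa)^\rho=(1-p)\omega^\rho$. Substituting this in \eqref{eq:lambda} and \eqref{eq:Eo} gives
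\begin{equation}
\lambda=\frac{1-\kappa}{a\omega}=\frac{1-\kappa}{\omega-\kappa},\qquad e^{-\Eo(\rho,\omega)}=(1-\kappa)^\rho.
\label{eq:stat1}
\end{equation}
Stationarity in $\rho$ then gives
\begin{equation}
R=-(1-\kappa)\log(1-\kappa)+(\omega-\kappa)\log a-\kappa\log\omega
=\kappa\log\lambda+\omega\log a-\log(1-\kappa).
\label{eq:stat2}
\end{equation}
We may take $q$ in \eqref{eq:window} to be the largest prime power below $\lambda$. Then $\lambda\leq q^2$.

Let $b(w)\eqdef\binom Nw\omega^w(1-\omega)^{N-w}$, and let $\nu$ be this distribution conditioned on $|w-\omega N|\leq\sqrt N$. By Chebyshev's inequality, the conditioning event has probability at least $3/4$. On it, Stirling's formula gives $b(w)\geq1/(K\sqrt N)$.

For $0\leq k\leq w$, a binomial probability is at most one, so $\binom{N-k}{w-k}\lambda^{k-w}(1-1/\lambda)^{N-w}\leq1$. By \eqref{eq:stat1}, $1/\lambda=a\omega/(1-\kappa)$ and $1-1/\lambda=(1-\omega)/(1-\kappa)$. Consequently,
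\begin{equation}
\frac{\binom Nk}{\binom wk}=\frac{\binom Nw}{\binom{N-k}{w-k}}\geq\lambda^ka^w(1-\kappa)^{-N}b(w).
\label{eq:tangent}
\end{equation}
Let $k_w$ be the least integer $k$ for which the right side of \eqref{eq:tangent} is at least $32N\lceil M/N^{16}\rceil$. By \eqref{eq:stat2}, $k_w/N\to\kappa\in(0,\omega)$ uniformly on the support of $\nu$. Hence $(N-k_w)/(w-k_w)\to\lambda>q$, and \eqref{eq:cond} holds for large $N$. The minimality of $k_w$ yields
\begin{equation}
\lambda^{k_w}a^w\leq K\,N^{-29/2}\,M\,(1-\kappa)^N.
\label{eq:kw}
\end{equation}

\subsection{The two terms}
Given $|X|=w$, we have $|Y|\sim\Bin(w,1-p)$. Apply Lemma~\ref{lem:tilt} with $\sigma=\lambda^\rho$, $r=q$ and $z=k_w+\log_q(256N^7)$. The left inequality in \eqref{eq:window} is the hypothesis $\sigma<r$. By \eqref{eq:lambda}, $p+(1-p)\lambda^{-\rho}=a^\rho$, so $\E[\sigma^{-|Y|}]=a^{\rho w}$ and $\tilde\pi=1-a$. Since $\lambda\leq q^2$, we also have $\sigma^z\leq\lambda^{\rho k_w}(256N^7)^{2\rho}$. Using \eqref{eq:kw} and \eqref{eq:stat1},
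\begin{equation}
U_1\leq\frac K{\sqrt N}\left(N^{14}\,N^{-29/2}M(1-\kappa)^N\right)^\rho\leq\frac{K}{N^{(1+\rho)/2}}\,e^{-N\Er(R)}.
\label{eq:U1}
\end{equation}

For $U_2$ we use \cite[Thm.~1(ii)]{aw14}. Consider a DMC with $\Rcr<C$ and an input distribution $Q$ that is nonsingular, meaning that some output has two different positive transition probabilities from inputs in the support of $Q$. Suppose that $R=\partial\Eo(\rho,Q)/\partial\rho$ with $0<\rho<1$. Let $\bar P$ be the mean error probability of $\lceil e^{NR}\rceil$ codewords with i.i.d.\ symbols of law $Q$, under maximum likelihood decoding with ties counted as errors. The cited theorem states that
\[
\bar P\leq K\,N^{-(1+\rho)/2}\,e^{-N(\Eo(\rho,Q)-\rho R)}.
\]
It applies to the Z-channel with $Q(1)=\omega$, because $W(0|0)=1\neq p=W(0|1)$.

For $y\subset x$, the condition $W(y|x')\geq W(y|x)$ is equivalent to $x'\supset y$ and $|x'|\leq|x|$. Let $\E_0$ and $\psi_0$ be the analogues of $\E$ and $\psi$ for i.i.d.\ codewords. Then
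\[
\bar P=\E_0\left[1-(1-\psi_0)^{M-1}\right]\geq(1-e^{-1})\,\E_0\min\{1,(M-1)\psi_0\}.
\]
The laws of $X$ and $X'$ are at most $4/3$ times the i.i.d.\ law. Hence $U_2\leq(4/3)^2(1-e^{-1})^{-1}\bar P$. Combining this with \eqref{eq:U1} and \eqref{eq:main} proves \eqref{eq:Z}.

\subsection{Proof of Corollary~\ref{cor:Z}}
\label{ssec:cor}
Let $\theta(\rho)\eqdef\rho\log\lambda(\rho)$, with $\theta(0)=0$. The function
\[
p^{-1/(1+\rho)}-1=\sum_{j\geq1}\frac{(\log(1/p))^j}{j!}\,(1+\rho)^{-j}
\]
is strictly decreasing and strictly log-convex in $\rho$, since every term is. So $\theta$ is strictly increasing and strictly concave. For $0<\rho<1$, this gives $\rho\theta(1)<\theta(\rho)<\theta(1)$, that is,
\begin{equation}
\lambda(\rho)^\rho<\lambda(1)=1+p^{-1/2}<\lambda(\rho).
\label{eq:sandwich}
\end{equation}
Item (ii) follows.

By \eqref{eq:sandwich}, $\lambda(\rho)>2$. Let $q$ be the largest prime power below $\lambda(\rho)$, and let $q^+\geq\lambda(\rho)$ be the next prime power. Then $q^+\leq q^{\log3/\log2}$. This is checked directly for $q=2,3$, and follows from $q^+\leq2q$ for $q\geq4$. If $\rho<\log2/\log3$, we conclude that $\lambda(\rho)^\rho<q$, which is item (i).

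\section{Proof of Theorem~\ref{thm:P}}
\label{sec:P}
Let $(\rho,\gamma)$ be a maximizer in \eqref{eq:EP}. Since $R<1/e$, we have $\EP(R)>0$ and so $\rho>0$. Stationarity in $\gamma$ gives
\begin{equation}
\gamma=(1+\rho)^{-1/\rho}\in(1/e,1/2],\qquad\gamma^{-\rho}=1+\rho\leq2.
\label{eq:gamma}
\end{equation}
These two facts are the reason that $q=2$ works at every rate. We apply Theorem~\ref{thm:main} with $q=2$, $N=\lceil T^2\rceil$, $p=e^{-T/N}$ and $M=\lceil e^{TR}\rceil$.

\subsection{Proof of item (i)}
Let $\nu$ be uniform on the weights $w_j\eqdef\lfloor\gamma_jN\rfloor$, where
\[
\gamma_j\eqdef\gamma-j/T,\qquad0\leq j<\lfloor\sqrt T\rfloor.
\]
These weights strictly decrease with $j$. Let $k_j$ be the least integer with $\gamma_j^{-k_j}\geq32N\lceil M/N^{16}\rceil$. For large $T$ we have $1\leq k_j\leq KT<w_j$. Moreover, $2w_j\leq N$ and $\binom Nk/\binom wk\geq(N/w)^k$. So \eqref{eq:cond} holds, and
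\begin{equation}
\gamma_j^{-k_j}\leq KMN^{-15}.
\label{eq:kj}
\end{equation}

Condition on $|X|=w_j$. All estimates below are uniform in $j$. Put $B=|Y|\sim\Bin(w_j,1-p)$ and $\sigma=\gamma_j^{-\rho}$. Since $w_j(1-p)=\gamma_jT+O(1)$,
\begin{equation}
M^\rho\,\E[\sigma^{-B}]\leq M^\rho e^{-w_j(1-p)(1-\gamma_j^\rho)}
\leq KM^\rho e^{-T(\gamma_j-\gamma_j^{1+\rho})}\leq Ke^{-T\EP(R)}.
\label{eq:Pmgf}
\end{equation}
The last step uses $|\gamma_j-\gamma|\leq T^{-1/2}$ and the stationarity of $\gamma$. The tilted variable $\tilde B\sim\Bin(w_j,\tilde\pi)$, with $\tilde\pi$ as in Lemma~\ref{lem:tilt}, has mean and variance $(1+o(1))\gamma^{1+\rho}T$.

For $U_1$, apply Lemma~\ref{lem:tilt} with $r=2$ and $z=k_j+\log_2(256N^7)$. This is allowed because $\sigma\to1+\rho<2$ by \eqref{eq:gamma}. As $1/\gamma_j\leq4$ for large $T$, \eqref{eq:kj} gives
\[
\sigma^z\leq\gamma_j^{-\rho k_j}(256N^7)^{2\rho}\leq K(M/N)^\rho.
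\]
By \eqref{eq:Pmgf}, $U_1\leq KT^{-1/2}N^{-\rho}e^{-T\EP(R)}$.

For $U_2$, note that a uniform word of weight $w_i$ contains a given $m$-element set with probability $\binom{w_i}m/\binom Nm\leq\gamma_i^m$. Also, $\gamma_{j+i}\leq\gamma_je^{-i/T}$. Thus $\psi(X,Y)\leq\gamma_j^B$ always, and on the event $B\geq T/16$,
\[
\psi(X,Y)\leq\frac{\gamma_j^B}{\lfloor\sqrt T\rfloor}\sum_{i\geq0}e^{-i/16}\leq\frac{K\gamma_j^B}{\sqrt T}.
\]
Apply Lemma~\ref{lem:tilt} with $r=1/\gamma_j$ and $r^z=KM/\sqrt T$. By \eqref{eq:Pmgf}, this event contributes at most $KT^{-(1+\rho)/2}e^{-T\EP(R)}$ to $U_2$.

On the event $B<T/16$, use $\min\{1,M\gamma_j^B\}\leq M^\rho\sigma^{-B}$. The contribution is at most $M^\rho\,\E[\sigma^{-B}]\Pr\{\tilde B<T/16\}$. Since $\gamma^{1+\rho}\geq e^{-2}>1/16$, Chebyshev's inequality bounds the last probability by $K/T$. Adding these bounds in \eqref{eq:main} proves item (i).

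\subsection{Proof of item (ii)}
Now $\gamma=1/2$. Use only the weight $w_0$, with $k_0$ as above. Then \eqref{eq:cond}, \eqref{eq:kj} and \eqref{eq:Pmgf} still hold, with $\sigma=2$. Therefore
\[
U_1+U_2\leq\left(256N^72^{k_0}+M\right)\E[2^{-B}]\leq KM\,\E[2^{-B}]\leq Ke^{-T\EP(R)},
\]
and \eqref{eq:main} gives item (ii).

\appendices

\section{Proof of Lemma~\ref{lem:tree}}
\label{app:tree}
Consider an alive node at depth $j$. Whatever the labels above it, each of its children off the path to $\mu$ is alive with probability
\begin{equation}
\frac{|B|-j}{v-j}\leq\frac{\Pi_j}{\Pi_{j+1}},
\label{eq:survive}
\end{equation}
independently of the others.

(i) Consider the leaves other than $\mu$ whose last common ancestor with $\mu$ has depth $i<d$. If there are any, then $\ell_i<\ell$, and their number is at most $2^{\ell-\ell_i}\leq2^{\ell+1}/\Pi_i$. By \eqref{eq:survive}, each is alive with probability at most $\Pi_i/\Pi_d$. Summing over the at most $N$ values of $i$ proves the claim.

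(ii) Let $Z_j$ be the number of alive nodes in the subtree rooted at an alive node of depth $j$, when no label below that node is conditioned on. Put
\[
s\eqdef\frac1{12N^2},\qquad G_j\eqdef\log\E[e^{sZ_j}],\qquad m_j\eqdef2^{\ell_{j+1}-\ell_j}\frac{\Pi_j}{\Pi_{j+1}}.
\]
By \eqref{eq:branch}, every product of consecutive $m_j$ is at most $2$. We have $G_d=s$, and \eqref{eq:survive} gives
\[
G_j\leq s+m_j\left(e^{G_{j+1}}-1\right).
\]
We show by downward induction that $G_j\leq1/N$. If $G_i\leq1/N$ for all $i>j$, then $e^{G_i}-1\leq(1+1/N)G_i$ for those $i$. Iterating the recursion,
\[
G_j\leq s\sum_{i=j}^d2\left(1+\frac1N\right)^{i-j}\leq2e(N+1)s\leq\frac1N.
\]

Group the alive nodes of the whole tree by their last ancestor on the path to $\mu$, counting each node as its own ancestor. The sizes of the $d+1$ groups are independent, and the size of group $j$ is stochastically dominated by $Z_j$. So the total number $Z$ of alive nodes satisfies $\E[e^{sZ}]\leq e^{(N+1)/N}\leq e^2$. Markov's inequality gives $\Pr\{Z>24N^4\}\leq e^{2-2N^2}$.

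\section{Proof of Lemma~\ref{lem:tilt}}
\label{app:tilt}
Let $\tilde B\sim\Bin(w,\tilde\pi)$. For every $m$,
\[
\Pr\{B=m\}=\E[\sigma^{-B}]\,\sigma^m\Pr\{\tilde B=m\}
\leq\frac{c_0\,\E[\sigma^{-B}]\,\sigma^m}{\sqrt{w\tilde\pi(1-\tilde\pi)}},
\]
by the standard bound on the largest atom of a binomial distribution. The lemma follows from
\[
\sum_m\sigma^m\min\{1,r^{z-m}\}\leq\sum_{m\leq z}\sigma^m+\sigma^z\sum_{m>z}\left(\frac\sigma r\right)^{m-z}
\leq\sigma^z\left(\frac\sigma{\sigma-1}+\frac r{r-\sigma}\right).
\]

\end{document}
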